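\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[ruled]{algorithm2e}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs for Maximin-Share Fairness with Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akrami et al.\ bounded the number of goods that must be duplicated so that $n$ agents sharing $m$ indivisible goods can all receive their maximin share (MMS), or a given fraction of it. We give short, self-contained proofs of their main theorems for additive valuations.
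\begin{itemize}
\item Exact MMS is attainable with $\min\{n-2,\floor{m/3}\}$ distinct copies. Our proof uses neither Hall's theorem nor a $1$-out-of-$d$ MMS theorem, and it removes a factor $1+o(1)$ from the original bound.
\item For every $n$, a $6/7$-MMS allocation exists with $\floor{n/2}$ distinct copies, and a $4/5$-MMS allocation exists with $\floor{n/3}$ distinct copies. Both follow from one bag-filling procedure and one inequality.
\end{itemize}
For completeness, we also include a condensed version of their argument for their two other main theorems, on monotone and XOS valuations.
\end{abstract}

\section{Introduction}

A cake can be divided proportionally by moving a knife across it and cutting whenever some agent is satisfied \cite{DS61}. Indivisible goods cannot be cut, and they call for a weaker benchmark. The \emph{maximin share} (MMS) of one of $n$ agents is the largest $x$ such that the goods can be split into $n$ bundles, each worth at least $x$ to her \cite{Bud11}. Even three agents with additive valuations may be unable to receive their maximin shares together \cite{KPW18,FST21}.

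\paragraph{Relaxations of MMS.}
One response is to lower the target. An $\alpha$-MMS allocation multiplies each share by $\alpha$, and $\alpha=7/9$ is attainable for additive valuations \cite{HZ25}. A $1$-out-of-$d$ MMS allocation computes each share with $d$ bundles in place of $n$.

\paragraph{MMS via Resource Augmentation.}
Another response is to raise the supply. Akrami, Barman, Eden, Feldman, Fiat, Gal-Tzur, Rammohan and Sethia \cite{ABE25} let several agents receive the same good, and count the extra copies that this requires. They state four main theorems. Two concern monotone and XOS valuations and already have short proofs. The two on additive valuations account for most of their technical work, and these are the ones we simplify.

\subsection{Our Contributions and Techniques}

Copies are \emph{distinct} if no good goes to more than two agents. Table~\ref{tab:compare} compares our arguments with the original ones. Every lemma that we use is proved here.

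\begin{table}[h]
\centering
\begin{tabular}{|p{2.6cm}|p{6.3cm}|p{5.4cm}|}
\hline
\textbf{Guarantee} & \textbf{Proof in \cite{ABE25}} & \textbf{Proof here}\\
\hline
MMS, $n-2$ copies & Matching through a minimal Hall violator, then bag filling & One sweep over the goods (Lemma~\ref{lem:sweep})\\
\hline
MMS, $m/3$ copies & Reduction to the $1$-out-of-$4\lceil n/3\rceil$ theorem of \cite{AGST24}, losing a factor $1+o(1)$ & Direct induction, with no loss (Lemma~\ref{lem:third})\\
\hline
$6/7$-MMS and $4/5$-MMS & Reductions and round robin, with a separate chain of lemmas for each ratio & Reductions and bag filling, with one inequality for both (Lemma~\ref{lem:fill})\\
\hline
\end{tabular}
\caption{Proof ingredients for additive valuations.}
\label{tab:compare}
\end{table}

\paragraph{Exact MMS.}
Our first theorem is Main Theorem 2 of \cite{ABE25}, with $\floor{m/3}$ in place of $\floor{m/3}(1+o(1))$.

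\begin{maintheorem}\label{main:exact}
Every additive instance with $n\ge2$ agents and $m$ goods has an exact MMS allocation with at most $\min\{n-2,\floor{m/3}\}$ distinct copies.
\end{maintheorem}

As observed in \cite{ABE25}, filling bags one at a time and reusing the last good of each bag costs $n-1$ copies. We save one more copy by lining up the goods according to one agent's MMS partition. This already gives the bound $m/3$ when $m\ge3n$. When $m<3n$, every MMS partition has a part with at most two goods. We can then either serve one agent without copies, or serve two agents with three goods and one copy, and apply induction.

\paragraph{\boldmath $\alpha$-MMS with Copies.}
Our second theorem is Main Theorem 3 of \cite{ABE25}. Its formal version there assumes $n>5$ for the ratio $4/5$ \cite[Theorem 4.3]{ABE25}. We need no such assumption.

\begin{maintheorem}\label{main:approx}
Every additive instance with $n$ agents has a $6/7$-MMS allocation with at most $\floor{n/2}$ distinct copies, and a $4/5$-MMS allocation with at most $\floor{n/3}$ distinct copies.
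\end{maintheorem}

Scale the shares to $1$. After standard reductions, the goods used to fill bags are worth less than $\alpha/3$, so a filled bag costs a waiting agent less than $4\alpha/3$. If its last good is replaced by a copy, it costs her less than $\alpha$. Doing this for half of the bags gives an average cost of $7\alpha/6$, which explains the ratio $6/7$. The only obstacle is a bag that is too valuable before filling begins. One further reduction leaves no such bag for $6/7$, and at most one for $4/5$.

\subsection{Open Problems}

\begin{itemize}
\item Do $\floor{n/2}$ distinct copies give exact MMS for additive valuations, whatever the number of goods?
\item Our final inequality for $4/5$ holds with as few as $(n-2)/4$ copies, but our reduction spends one copy on every three agents. Is there an equally short proof with about $n/4$ copies for all $n$?
\end{itemize}

\subsection{Other Related Work}

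Duplication of goods was also studied by Barman, Rammohan and Sethia \cite{BRS25}. For exact MMS with additive valuations, Ma and Wu \cite{MW26} obtain $n-3$ copies for $n\ge4$ by combining matching with a repartitioning argument. Ezra and Garbuz \cite{EG26} obtain $O(m\sqrt{(\log n)/n})$ copies, and Feige and Grinberg \cite{FG26a} obtain $O(m(\log^2 n)/n)$. These two bounds beat $m/3$ for large $n$, and both rest on new $1$-out-of-$d$ theorems. Farhat \cite{Far26} shows that $\Omega(\log^* n)$ copies can be necessary. For each $\alpha<1$, Feige and Grinberg \cite{FG26b} show by a much longer argument that $\alpha$-MMS needs no copies once $n$ is large enough. We know of no proof of Main Theorem~\ref{main:approx} for all $n>5$ other than that of \cite{ABE25}.

Several of our tools are borrowed. The reduction to ordered instances is due to Bouveret and Lema\^itre \cite{BL16}. It was extended to a restricted class of allocations with copies in \cite{ABE25}, and Farhat \cite[Proposition 1]{Far26} removed the restriction. We prove the form that we need (Lemma~\ref{lem:order}) by shifting, in the style of \cite{EKR61}, and claim no priority for it. Lemma~\ref{lem:delete} collects standard exchange and merging arguments; see \cite{GT21,FST21,Hum23}. The rules $R_k$, and bag filling that starts from pairs of the top $2n$ goods, appear in \cite{GT21,AGST23}. From \cite{ABE25} we take the ideas of reusing the last good of a bag and of completing bags with copies of top goods. Our rule $C$, and the reduction in Lemma~\ref{lem:third}, are variants of their rules $S^\alpha$ and $T^\alpha$. Our contribution lies in the proofs of Lemmas~\ref{lem:sweep}, \ref{lem:third} and~\ref{lem:fill}.

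\section{Model and Preliminaries}

Write $[k]=\{1,\dots,k\}$ and $z^+=\max\{z,0\}$. An instance has agents $[n]$, goods $M=[m]$, and monotone valuations $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. A valuation is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(g)$, and \emph{XOS} if it is a maximum of additive valuations.

\begin{definition}[Maximin share]
Let $\mu_i^d$ be the maximum of $\min_j v_i(P_j)$ over all partitions $(P_1,\dots,P_d)$ of $M$. Bundles $A_1,\dots,A_n\subseteq M$ are \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\mu_i^n$ for all $i$, and \emph{exact MMS} if this holds with $\alpha=1$. They are \emph{$1$-out-of-$d$ MMS} if they are disjoint and $v_i(A_i)\ge\mu_i^d$ for all $i$.
\end{definition}

\begin{definition}[Allocation with copies \cite{ABE25}]
Given bundles $A_1,\dots,A_n\subseteq M$, the \emph{load} $\ell_g$ of a good $g$ is the number of bundles that contain it. The number of \emph{copies} is $\sum_g(\ell_g-1)^+$. The copies are \emph{distinct} if every load is at most $2$.
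\end{definition}

We allow goods to stay unallocated, since they can be handed out afterwards without making copies.

\paragraph{Ordered instances.}
An additive instance is \emph{ordered} if $v_i(1)\ge\dots\ge v_i(m)$ for every $i$. The \emph{ordered counterpart} of an additive instance is obtained by sorting each agent's values. This does not change any maximin share.

\begin{lemma}[cf.\ \cite{BL16,Far26}]\label{lem:order}
An allocation with copies for the ordered counterpart can be turned into one for the original instance without lowering any agent's value, and without raising the number of copies or the maximum load.
\end{lemma}

\begin{proof}
For goods $x<y$, to \emph{sort} $(x,y)$ means that every agent with $v_i(x)<v_i(y)$ exchanges these two values. Sorting all pairs in lexicographic order produces the ordered counterpart. It therefore suffices to undo one step. Let $v'$ arise from $v$ by sorting $(x,y)$, and consider an allocation for $v'$.

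Agents who hold both goods or neither keep their bundles. Suppose that $a$ agents hold only $x$ and $b$ agents hold only $y$. In place of $x$, each of the former takes whichever of $x,y$ she prefers under $v$, which preserves her value. Each of the latter can take either good without loss, because $v_i'(y)=\min\{v_i(x),v_i(y)\}$. Assign them so that neither good goes to more than $\max\{a,b\}$ of these $a+b$ agents. This is possible because the first group uses each good at most $a$ times and $a+b\le2\max\{a,b\}$.

Now $\ell_x+\ell_y$ is unchanged and $\max\{\ell_x,\ell_y\}$ has not grown. Since $(z-1)^+$ is convex in $z$, the number of copies has not grown either.
\end{proof}

\paragraph{Valid reductions.}
A \emph{$d$-certificate} for an agent is a partition of the available goods into $d$ parts, each worth at least $1$ to her. An ordered instance with $n$ agents is \emph{standard} if every agent has an $n$-certificate. In particular, $v_i(M)\ge n$. Given a target $\alpha$, an agent \emph{accepts} a bundle if it is worth at least $\alpha$ to her, and \emph{rejects} it otherwise. To \emph{serve} her is to give her a bundle that she accepts.

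For both main theorems it suffices to serve all agents of a standard instance. Indeed, discard the agents whose share is $0$, scale the other shares to $1$, and apply Lemma~\ref{lem:order}. Discarding agents is harmless, since parts can be merged and our bounds are nondecreasing in $n$.

A \emph{valid reduction} serves some agents, deletes them and the goods they received, and leaves a standard instance after renumbering. An instance without agents counts as standard. Deleted goods are never used again, so the copy counts of successive reductions add up and distinct copies stay distinct.

\begin{lemma}\label{lem:delete}
Suppose that agent $i$ has a $d$-certificate in an ordered instance, where $d\ge2$, and let $S\subseteq M$.
\begin{enumerate}
\item[(a)] If $S=\{b-k,\dots,b\}$ and one of her parts has at least $k+1$ goods in $[b]$, then she has a $(d-1)$-certificate on $M\setminus S$.
\item[(b)] If $|S|\le c+1$ and $v_i(S)\le c$ for an integer $c<d$, then she has a $(d-c)$-certificate on $M\setminus S$.
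\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P$ be that part. The set $(P\cap[b])\setminus S$ has at least $|S\setminus P|$ goods, and each of them precedes all of $S$. Dissolve $P$, and use these goods to replace the goods of $S\setminus P$ in the other parts. Place the rest of $P\setminus S$ anywhere.

(b) Merge $c+1$ parts that together contain $S$, and delete $S$. The merged part retains value at least $1$.
\end{proof}

In a standard instance with $m\ge kn+1$, every $n$-certificate has a part with at least $k+1$ goods in $[kn+1]$. Hence part (a) always applies to
\[
S_0=\{1\},\qquad S_1=\{n,n+1\},\qquad S_2=\{2n-1,2n,2n+1\},
\]
provided that these goods exist. So the following rule is a valid reduction.

\begin{tcolorbox}[title=\textbf{Rule $R_k$, for $k\in\{0,1,2\}$}]
If some agent accepts $S_k$, give it to her.
\end{tcolorbox}

\section{Exact Maximin Shares}

\subsection{Monotone and XOS Valuations}

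The next theorem comprises Main Theorems 1 and 4 of \cite{ABE25}. The random allocation and the example are theirs; see also the account in \cite{Far26}. We only arrange the proof so that one computation gives both bounds. The rest of the paper does not use it.

\begin{theorem}[\cite{ABE25}]
Every monotone instance has an exact MMS allocation with at most $(1-1/n)^n m$ copies. For every $n$, some XOS instance needs that many, including $n-1$ copies of one good. For all $n\ge2$ and $d\ge1$, some XOS instance with $n$ agents has no $1$-out-of-$d$ MMS allocation.
\end{theorem}

\begin{proof}
If $X\sim\mathrm{Bin}(n,1/n)$, then
\begin{equation}\label{eq:bin}
\mathbb{E}[(X-1)^+]=\mathbb{E}[X]-1+\Pr[X=0]=(1-1/n)^n.
\end{equation}
Give each agent, independently, a uniformly random part of a partition that attains her share. Every load is distributed as $X$, so \eqref{eq:bin} gives the upper bound.

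Next let $M=[d]^n$, $P^i_j=\{g\in M:g_i=j\}$, and $v_i(S)=\max_j|S\cap P^i_j|$. These valuations are XOS, and $\mu_i^d=d^{n-1}$. Agent $i$ reaches this value only if her bundle contains some $P^i_{j_i}$. If all agents reach it, the good $(j_1,\dots,j_n)$ has load $n$, so the bundles are not disjoint when $n\ge2$. For $d=n$, shrink each bundle to $P^i_{j_i}$, which adds no copies. The load of a uniformly random good is then distributed as $X$, so \eqref{eq:bin} gives the lower bound.
\end{proof}

\subsection{Additive Valuations}

In this subsection $\alpha=1$. Main Theorem~\ref{main:exact} follows by taking the better of the allocations given by the next two lemmas.

\subsubsection{\boldmath Exact MMS with $n-2$ Copies}

\begin{lemma}\label{lem:sweep}
All agents of a standard instance can be served with at most $(n-2)^+$ distinct copies.
\end{lemma}

\begin{proof}
The case $n\le1$ is trivial. By rule $R_0$ and induction, we may assume that nobody accepts a single good. Arrange the goods on a line so that the parts $P_1,\dots,P_n$ of agent $1$'s certificate are consecutive intervals. Place a pointer on the first good. In round $k=1,\dots,n$, serve one agent as follows.
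\begin{enumerate}
\item[(i)] If agent $1$ is unserved, and no other unserved agent accepts the interval from the pointer to the end of $P_k$, give $P_k$ to agent $1$. Move the pointer just past $P_k$.
\item[(ii)] Otherwise, take the shortest interval starting at the pointer that some unserved agent $i\ne1$ accepts, and give it to her. Move the pointer onto the last good of this interval.
\end{enumerate}
In either case, the goods that the pointer leaves behind in the round are worth less than $1$ to each unserved agent $i\ne1$. At the start of round $k$, such an agent therefore values the goods from the pointer onward at $n-(k-1)\ge1$ or more. So the interval in (ii) always exists, and all agents are served.

While agent $1$ is unserved, the interval given in round $k$ lies within $P_1\cup\dots\cup P_k$. Hence her bundle meets no earlier bundle, and by (i) it meets no later one. Each of the other $n-1$ bundles can meet earlier bundles only in its first good. These first goods are different, since every bundle has at least two goods. The earliest of these $n-1$ bundles needs no copy, so there are at most $n-2$ copies, and they are distinct.
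\end{proof}

\subsubsection{\boldmath Exact MMS with $\floor{m/3}$ Copies}

\begin{lemma}\label{lem:third}
All agents of a standard instance can be served with at most $\floor{m/3}$ distinct copies.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n\le1$ or $m\ge3n$, apply Lemma~\ref{lem:sweep}. If somebody accepts a single good, apply $R_0$. Otherwise, the certificate of each agent $i$ has a part of exactly two goods. Let $b_i$ be the larger index in this part. Number the agents so that $b_1\ge b_2\ge\dots\ge b_n$, and put $b=b_2$.

Agents $1$ and $2$ accept $\{1,b\}$, since $2\le b\le b_i$ for both of them. Every agent $i\ge2$ has a part with two goods in $[b]$. By Lemma~\ref{lem:delete}(a), she has an $(n-1)$-certificate on $M\setminus\{b-1,b\}$.

If $b=2$, giving $\{1,2\}$ to agent $1$ is thus a valid reduction without copies. If $b\ge3$, give $\{1,b\}$ to agent $1$ and $\{1,b-1\}$ to agent $2$. This is also valid, because deleting good $1$ costs each remaining agent at most one more part. It deletes three goods and makes one copy, for a total of at most $1+\floor{(m-3)/3}=\floor{m/3}$.
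\end{proof}

\section{Approximate Maximin Shares}

We prove both parts of Main Theorem~\ref{main:approx} together. Fix
\[
(q,\alpha)=(1,6/7)\qquad\text{or}\qquad(q,\alpha)=(2,4/5).
\]
Our task is to serve all agents of a standard instance with at most $t=\floor{n/(q+1)}$ distinct copies. Lemma~\ref{lem:sweep} settles $n\le2$. We therefore assume $n\ge3$, which gives $t\le n-2$. We also assume $m\ge2n+1$, by appending worthless goods that are dropped from the final allocation.

\subsection{Reduction Rules}

The good $kn+1$ is the least valuable of the $k+1$ goods in $S_k$. So if none of $R_0,R_1,R_2$ applies, every agent $i$ has
\begin{equation}\label{eq:small}
v_i(1)<\alpha,\qquad v_i(n+1)<\alpha/2,\qquad v_i(2n+1)<\alpha/3.
\end{equation}
We need one more rule. It serves $q+1$ agents and makes a single copy, of good $1$.

\begin{tcolorbox}[title=\textbf{Rule $C$}]
If the $q+1$ bundles $\{1,n\}$ and $\{j,n+j\}$, $j\in[q]$, can be given to $q+1$ different agents who accept them, do so.
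\end{tcolorbox}

\begin{lemma}\label{lem:C}
If none of $R_0,R_1,R_2$ applies, then rule $C$ is a valid reduction.
\end{lemma}

\begin{proof}
Fix a remaining agent $i$. The rule deletes $S_1=\{n,n+1\}$ and a set $T$, where $T=\{1\}$ if $q=1$, and $T=\{1,2,n+2\}$ if $q=2$. Deleting $S_1$ leaves her an $(n-1)$-certificate. By \eqref{eq:small}, we have $v_i(T)<\alpha<1$ if $q=1$, and $v_i(T)<5\alpha/2=2$ if $q=2$. Lemma~\ref{lem:delete}(b) with $c=q$ now gives an $(n-1-q)$-certificate.
\end{proof}

\subsection{Bag Filling with Copies}

\begin{algorithm}[htb]
\caption{Bag filling with at most $t$ copies}\label{alg:fill}
\DontPrintSemicolon
\LinesNumbered
Let $B_j=\{j,n+j\}$ for $j\in[n]$, and let the \emph{pool} be $\{2n+1,\dots,m\}$\;
\For{$j\gets1$ \KwTo $n$}{
  \While{no unserved agent accepts $B_j$}{
    Move a good from the pool to $B_j$, or \textbf{fail} if the pool is empty\;
  }
  Choose an unserved agent who accepts $B_j$\;
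  \eIf{$2\le j\le t+1$ and a good was added to $B_j$}{
    Move the last added good back to the pool, and give the agent $B_j\cup\{j-1\}$\;
  }{
    Give the agent $B_j$\;
  }
}
\end{algorithm}

Throughout Algorithm~\ref{alg:fill}, the bags $B_1,\dots,B_n$ and the pool partition $M$. Only goods $1,\dots,t$ can be copied, each at most once. Good $j-1$ lies outside $B_j$ and is worth at least as much as any pool good, so every recipient accepts her bundle. It remains to rule out failure.

\begin{lemma}\label{lem:fill}
If none of the rules $R_0,R_1,R_2,C$ applies, then Algorithm~\ref{alg:fill} does not fail.
\end{lemma}

\begin{proof}
Suppose that it fails in round $r$, and fix an agent $i$ who is still unserved.

We first claim that $i$ rejects $\{q,n+q\}$. Otherwise she accepts $\{j,n+j\}$ for every $j\le q$. Then nothing was added in the first $q$ rounds, and these $q$ pairs went to $q$ other agents who accept them. As $i$ also accepts $\{1,n\}$, rule $C$ applies, a contradiction.

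Now consider the bags at the moment of failure.
\begin{itemize}
\item If $j\ge r$, then $v_i(B_j)\le v_i(B_r)<\alpha$, since the bags after $B_r$ are still the initial pairs.
\item If $j<r$ and nothing was added in round $j$, then $B_j=\{j,n+j\}$. For $j\ge q$, the claim gives $v_i(B_j)<\alpha$. The only other case is $q=2$ and $j=1$, where \eqref{eq:small} gives $v_i(B_1)<3\alpha/2$.
\item If $j<r$ and something was added in round $j$, then $i$ rejected the bag just before the last addition. For $2\le j\le t+1$ that addition was undone, so $v_i(B_j)<\alpha$. For other $j$, \eqref{eq:small} gives $v_i(B_j)<4\alpha/3$.
\end{itemize}
Thus each of the $t+1$ bags $B_2,\dots,B_{t+1},B_n$ is worth less than $\alpha$ to her. Each of the other $n-t-1$ bags is worth less than $4\alpha/3$, except that we must allow an extra $\alpha/6$ for $B_1$ when $q=2$. The pool is empty, so
\[
n\le v_i(M)=\sum_{j=1}^n v_i(B_j)<\alpha\left(n+\frac{n-t-1}{3}+\frac{q-1}{6}\right).
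\]
If $q=1$, then $n-t-1\le n/2$, and the right side is at most $\frac67\cdot\frac{7n}{6}=n$. If $q=2$, then $n-t-1\le(2n-1)/3$, and the right side is at most $\frac45\cdot\frac{22n+1}{18}=\frac{44n+2}{45}\le n$. Both cases are contradictions.
\end{proof}

\subsection{\boldmath $6/7$-MMS and $4/5$-MMS with Copies}

\begin{proof}[Proof of Main Theorem~\ref{main:approx}]
We use induction on $n$, with base case $n\le2$ given by Lemma~\ref{lem:sweep}. If one of $R_0,R_1,R_2$ applies, it serves an agent without copies, and induction serves the rest. Otherwise, if $C$ applies, then Lemma~\ref{lem:C} and induction serve everyone with at most
\[
1+\floor*{\frac{n-q-1}{q+1}}=t
\]
distinct copies. If no rule applies, Lemma~\ref{lem:fill} shows that Algorithm~\ref{alg:fill} serves everyone with at most $t$ distinct copies.
\end{proof}

\section{Discussion}

Our additive proofs use a copy in only two ways. In a reduction, a copy lets two agents share the best good, while the remaining agents lose that good only once. In bag filling, a copy pays for the last good of a bag, so that the waiting agents lose only a set they have rejected. The first use gives the bound $\floor{m/3}$ when goods are few, the second gives the bound $n-2$, and together they give both approximation guarantees.

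\end{document}
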